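\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Sp}{\mathbb S^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Spherical transonic shocks]{A short proof of the stability of spherical transonic shocks in a hemispherical shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weng's theorem that every spherically symmetric transonic shock in a hemispherical shell is stable under three dimensional $C^{2,\alpha}$ perturbations of the supersonic flow and the exit pressure. One reflection removes the wall. Crocco's reduced velocity removes the Bernoulli function and makes the jump conditions explicit. Weber's formula, started at the shock, integrates the momentum equations together with the tangential jump conditions. What remains is one scalar elliptic problem and a contraction argument. We also show that the $C^{2,\alpha}$ bound has to be required of the supersonic flow itself: $C^{2,\alpha}$ data at the inlet are not enough.
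\end{abstract}

\maketitle

\section{Introduction and main results}

A supersonic stream in the widening part of a de Laval nozzle adjusts to a large exit pressure by passing through a shock, behind which it is subsonic \cite[Section 147]{cf48}. The flow obeys the steady Euler equations
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u+PI)=0,\qquad \dv(\rho Bu)=0 .
\end{equation}
Here $u$ is the velocity, $\rho$ the density, $P=K\rho^\gamma$ the pressure, $\gamma>1$, and $B=\frac12|u|^2+\frac{\gamma P}{(\gamma-1)\rho}$ is the Bernoulli function. The sound speed is $c=\sqrt{\gamma P/\rho}$. We write $\Psi=(u,P,K)$. On a shock with unit normal $n$, the upstream and downstream states $\Psi^-$ and $\Psi^+$ satisfy the Rankine--Hugoniot conditions
\begin{equation}\label{rh}
[\rho u\cdot n]=0,\qquad[\rho(u\cdot n)u+Pn]=0,\qquad[B]=0,
\end{equation}
and the entropy condition $K^+>K^-$.

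Put $r=|x|$ and $y=x/r$. The nozzle is the hemispherical shell
\[
\Omega=\{x\in\mathbb R^3:\ r_1<r<r_2,\ x_1>0\},
\]
and $\Sp_+=\{y\in\Sp:y_1\ge0\}$. For a given radial supersonic inflow and every exit pressure $P_e$ in a suitable interval, there is a spherically symmetric solution with outward velocity and an admissible shock at some $r=r_s\in(r_1,r_2)$; see \cite[Section 147]{cf48}. We fix any such solution and call it the background. Its supersonic part $\bar\Psi^-$ is continued to $[r_1,r_2]$, and its subsonic part $\bar\Psi^+$ to a neighbourhood of $[r_s,r_2]$.

The stability of shocks in divergent nozzles was studied for plane flows in \cite{lxy13}, for a non-isentropic potential model in \cite{bf11}, and for axisymmetric flows in \cite{hpark,ypark,wxx}. For general perturbations in a full spherical shell, Chen and Yuan \cite{cy13} proved local uniqueness and Liu, Xu and Yuan \cite{lxy16} proved existence, both under a condition on the background called the S-condition. Weng and Xin \cite{wx23} treated cylindrical shocks with no such condition, by a deformation-curl decomposition. Weng \cite{weng} then did the same for spherical shocks in $\Omega$, and his method was carried over to relativistic flows in \cite{wz26}. Our purpose is to give a simpler proof of the theorem of \cite{weng}.

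Fix $\alpha\in(0,1)$. The boundary conditions are
\begin{align}
\Psi^-&=\bar\Psi^-+\e\Psi_0(y)&&\text{on }r=r_1,\label{inlet}\\
u_1&=0&&\text{on the wall }x_1=0,\label{slip}\\
P^+&=P_e+\e P_{ex}(y)&&\text{on }r=r_2,\label{exit}
\end{align}
with $\Psi_0,P_{ex}\in C^{2,\alpha}(\Sp_+)$. The \emph{symmetric extension} of a flow across $x_1=0$ is the one in which $u_1$ is odd and all other components are even in $x_1$. The compatibility condition is that
\begin{equation}\label{comp}
\text{the symmetric extensions of $\Psi_0$ and $P_{ex}$ belong to }C^{2,\alpha}(\Sp).
\end{equation}
Let $\vartheta$ be the polar angle from the $x_1$-axis and let $U_r,U_\vartheta,U_\varphi$ be the spherical components of the velocity in $\Psi_0$. Then \eqref{comp} says that $\p_\vartheta(U_r,U_\varphi,P_0,K_0,P_{ex})$, $U_\vartheta$ and $\p_\vartheta^2U_\vartheta$ vanish at $\vartheta=\pi/2$. These are the conditions of \cite{weng}, where they are written in the variable $\tan(\vartheta/2)$.

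As in \cite{weng}, the free boundary problem is posed behind a given supersonic flow. This is a solution $\Psi^-$ of \eqref{euler}, \eqref{inlet}, \eqref{slip} with
\begin{equation}\label{up}
\|\Psi^--\bar\Psi^-\|_{C^{2,\alpha}(\overline\Omega)}\le C_0\e .
\end{equation}
The unknowns are the front $r=\xi(y)$ and the flow $\Psi^+$ in $\Omega_+=\{x\in\Omega:r>\xi(y)\}$.

\begin{theorem}\label{main}
Assume \eqref{comp} and \eqref{up}. There are positive constants $\e_0,\delta_0,C_*$, with $C_*\e_0\le\delta_0$, depending only on the background, $\alpha$, $C_0$ and $\|P_{ex}\|_{C^{2,\alpha}}$, such that for $0\le\e<\e_0$ the following holds.
\begin{enumerate}[\rm(i)]
\item The problem \eqref{euler}, \eqref{rh}, \eqref{slip}, \eqref{exit} has a solution $(\Psi^+,\xi)$ with
\begin{equation}\label{est}
\|\xi-r_s\|_{C^{3,\alpha}(\Sp_+)}+\|\Psi^+-\bar\Psi^+\|_{C^{2,\alpha}(\overline{\Omega_+})}\le C_*\e .
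\end{equation}
It is subsonic and satisfies $K^+>K^-$ on the shock.
\item There is no other solution for which the left side of \eqref{est} is at most $\delta_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
This is \cite[Theorem 1.4]{weng}, with the same regularity, a completely free front and no restriction on the background. The one difference in the statement is that we list \eqref{up} as a hypothesis. In \cite[Lemma 1.2]{weng} it is quoted from hyperbolic theory for all $C^{2,\alpha}$ inlet data, and it is then used throughout. It cannot be obtained in that generality, because waves focus and lose H\"older regularity. Proposition \ref{counter} gives $C^{2,\alpha}$ data satisfying \eqref{comp} for which both \eqref{up} and \eqref{est} fail. Thus the theorem is false if \eqref{up} is simply dropped. On the other hand, \eqref{up} does hold when the extension of $\Psi_0$ is in $H^m(\Sp)$ with $m>3+\alpha$, for instance when it is $C^4$ (Lemma \ref{sob}).
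\end{remark}

The proof in \cite{weng} uses stereographic coordinates and solves a transport equation for one component of the vorticity. It then solves an auxiliary Poisson problem, a div-curl problem, a Neumann problem on the shock and a nonlocal elliptic problem, and it checks compatibility conditions on the wall at each stage. Of these four boundary value problems we keep only the last. Three observations make this possible.

First, the nonlinear problem can be reflected once, at the start. After that there is no wall, and no angular coordinates are needed. Second, in Crocco's variables the function $B$ decouples, the mass equation involves the velocity alone, and the jump conditions are solved by Prandtl's relation. Third, and most important, the momentum equations and the continuity of the tangential velocity are together equivalent to a single Weber formula,
\[
w=d\phi+b\cdot dX+\tau\,ds .
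\]
Here $w$ is the velocity perturbation, $b,X,\tau,s$ are obtained by integration along streamlines from the shock, and $\phi$ is a multiple of the shock displacement on the shock. The vorticity is then automatically divergence free, and the front is read off from the trace of the potential. The error terms are covered by a few general rules and never have to be expanded.

The ingredients have earlier sources. The reduced velocity is due to Crocco \cite{crocco}, and the decoupling of $B$ is the substitution principle of Munk and Prim \cite{mp47}. The formula is a steady version of Weber's \cite{weber}. Constantin \cite{con01} observed that Weber's formula loses no derivative in H\"older spaces, and Lemma \ref{J} adapts this to a boundary. Differential forms on the full shell were used in \cite{cy13,lxy16}, and Helmholtz decompositions behind axisymmetric shocks in \cite{hpark,ypark}. The nonlocal problem \eqref{scalar}, the sign argument for its uniqueness and the wall computation in Lemma \ref{wall} are essentially those of \cite{weng}; they are proved again here.

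Section \ref{s2} reformulates the problem in a fixed full shell, and Section \ref{s3} solves it. The Appendix justifies Remark \ref{rem} and is not used in the proof of Theorem \ref{main}.

\section{The reformulation of the transonic shock problem}\label{s2}

\subsection{The Euler equations and the jump conditions in Crocco's variables}

Put $\nu=\frac1{\gamma-1}$, $\mu=\sqrt{\frac{\gamma-1}{\gamma+1}}$ and
\[
v=\frac u{\sqrt{2B}},\qquad\theta=1-|v|^2,\qquad
\sigma=\frac12\log\theta-\frac{\log P}{2\gamma\nu},\qquad F(v)=\theta^\nu v .
\]
Since $\rho=\gamma\nu P/(B\theta)$, the map $\Psi\mapsto(v,\sigma,B)$ is a smooth change of unknowns. The square of the Mach number is $2\nu|v|^2/\theta$, so the flow is subsonic exactly when $|v|<\mu$.

\begin{lemma}\label{crocco}
A $C^1$ flow solves \eqref{euler} if and only if $v\cdot\nabla B=0$ and
\begin{equation}\label{red}
\dv F(v)=0,\qquad(\curl v)\times v=\theta\nabla\sigma .
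\end{equation}
For states and normals close to those of the background shock, \eqref{rh} holds if and only if $[B]=0$ and
\begin{equation}\label{prandtl}
v^+=v_t^-+\frac{\mu^2(1-|v_t^-|^2)}{v^-\cdot n}\,n,\qquad
\sigma^+=\sigma^-+\frac1{2\gamma\nu}\log\frac{F(v^+)\cdot n}{F(v^-)\cdot n},
\end{equation}
where $v_t=v-(v\cdot n)n$.
\end{lemma}

\begin{proof}
We have
\[
\rho u=\gamma\nu\sqrt{2/B}\,\frac{Pv}\theta=\gamma\nu\sqrt{2/B}\,e^{-2\gamma\nu\sigma}F(v),
\qquad \rho u\otimes u=2\gamma\nu\frac P\theta\,v\otimes v .
\]
The system \eqref{euler} is equivalent to $\dv(\rho u)=0$, $v\cdot\nabla B=0$ and $\rho u\cdot\nabla u+\nabla P=0$. When $v\cdot\nabla B=0$, the last equation reads $v\cdot\nabla v=-\frac\theta{2\gamma\nu}\nabla\log P$. As $v\cdot\nabla v=(\curl v)\times v-\frac12\nabla\theta$, this is the second equation in \eqref{red}. It implies $v\cdot\nabla\sigma=0$, and then $\dv(\rho u)=0$ is the same as $\dv F(v)=0$.

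Let $[B]=0$ and $q=v\cdot n$. The first condition in \eqref{rh} is $[Pq/\theta]=0$, which is the formula for $\sigma^+$. Dividing the second by $Pq/\theta$ gives $[v_t]=0$ and the continuity of
\[
2\gamma\nu q+\frac\theta q=\frac q{\mu^2}+\frac{1-|v_t|^2}q .
\]
Since $q^+\ne q^-$, the latter means $q^+q^-=\mu^2(1-|v_t|^2)$.
\end{proof}

In these variables the background has constant $\bar\sigma^\pm$ and $\bar B$, and velocity $V_\pm(r)y$ with $0<V_+<\mu<V_-$. Put $f(t)=(1-t^2)^\nu t$. By Lemma \ref{crocco},
\begin{equation}\label{bg}
r^2f(V_\pm)=\text{const},\qquad
\frac{V_\pm'}{V_\pm}=-\frac2r\,\frac{1-V_\pm^2}{1-V_\pm^2/\mu^2},\qquad
V_+(r_s)V_-(r_s)=\mu^2 .
\end{equation}
We write $V=V_+$, $\bar v=Vy$ and $M^2=2\nu V^2/(1-V^2)<1$. Note that $V'<0$ and $f'(V)>0$.

\subsection{The removal of the wall}

Theorem \ref{main} will be deduced from its counterpart without a wall.

\begin{theorem}\label{full}
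Theorem \ref{main} holds with $\Omega$ replaced by $\{r_1<r<r_2\}$ and $\Sp_+$ by $\Sp$, for any $P_{ex}\in C^{2,\alpha}(\Sp)$, and with \eqref{slip} and \eqref{comp} omitted.
\end{theorem}

\begin{lemma}\label{wall}
Let $\Psi$ be a $C^{2,\alpha}$ solution of \eqref{euler}, \eqref{slip} in $\{g(y)\le r\le r_2,\ x_1\ge0\}$ with $u\cdot y>0$. Suppose that $\p_1(u_2,u_3,K)=0$ at the points of the wall where $r=g(y)$. Then the symmetric extension of $\Psi$ is $C^{2,\alpha}$.
\end{lemma}

\begin{proof}
We must show that $\p_1(u_2,u_3,P,K)=0$ and $\p_1^2u_1=0$ on the wall. The first momentum equation gives $\p_1P=0$ there, so $\p_1\rho$ is a multiple of $\p_1K$. Apply $\p_1$ to the equations $u\cdot\nabla u_i+\rho^{-1}\p_iP=0$, $i=2,3$, and $u\cdot\nabla K=0$. On the wall this gives a homogeneous linear system of ordinary differential equations for $\p_1(u_2,u_3,K)$ along the streamlines. These streamlines stay in the wall and start on $r=g(y)$, so $\p_1(u_2,u_3,K)=0$ on the whole wall. Finally, $\p_1\dv(\rho u)=0$ reduces there to $\rho\,\p_1^2u_1=0$.
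\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{full}]
By \eqref{comp} and Lemma \ref{wall} with $g=r_1$, the flow $\Psi^-$ extends to a symmetric $C^{2,\alpha}$ solution in the full shell. Apply Theorem \ref{full} to the extended data. The mirror image of the solution is also a solution, so by uniqueness the solution is symmetric. Hence it satisfies \eqref{slip}, and (i) follows.

For (ii), let $(\Psi^+,\xi)$ be a solution in the half shell that is close to the background. By \eqref{prandtl},
\begin{equation}\label{normal}
n=(u^--u^+)/|u^--u^+| .
\end{equation}
Thus $n_1=0$ on the wall, and the even extension of $\xi$ is $C^{2,\alpha}$. By Lemma \ref{crocco}, the trace of $\Psi^+$ is a smooth function of $(\Psi^-,n)$ that commutes with the reflection. So the symmetric extension of this trace is $C^1$ on the extended shock. The $x_1$-direction is tangent to the shock at the wall, hence $\p_1(u_2^+,u_3^+,K^+)=0$ there. By Lemma \ref{wall}, the extension of $\Psi^+$ is $C^{2,\alpha}$. Now \eqref{normal} shows that $n$ is $C^{2,\alpha}$ on the extended shock, so the extension of $\xi$ is $C^{3,\alpha}$. These extensions increase the norms by at most a fixed factor. After decreasing $\delta_0$ and $\e_0$, we obtain (ii) from Theorem \ref{full}.
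\end{proof}

\subsection{The coordinate transformation}

From now on we work in the full shell. The function $B$ does not occur in \eqref{red} or \eqref{prandtl}, and the exit condition involves only $v$ and $\sigma$. We therefore solve for $(v,\sigma,\xi)$ and recover $B$ at the end.

Let $N=\{r_s\le r\le r_2\}$, with inner boundary $\Sigma_s$ and outer boundary $\Sigma_2$. Functions on a sphere are regarded as functions on $N$ that do not depend on $r$. Vector fields on $N$ are identified with $1$-forms by the Euclidean metric, and $w_r=w\cdot y$. The restriction of a form to the tangent planes of $\Sigma_s$ is denoted by $\iota^*$.

For small $\eta=\xi-r_s$, the map
\[
\Phi(x)=\Big(r+\frac{r_2-r}{r_2-r_s}\,\eta(y)\Big)y
\]
is a diffeomorphism of $N$ onto $\overline{\Omega_+}$. The new unknowns are $\eta$ and
\[
w=(D\Phi)^T\,(v-\bar v)\circ\Phi,\qquad s=\sigma\circ\Phi-\bar\sigma^+ .
\]
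Thus $w$ is the pull-back of the $1$-form $(v-\bar v)\cdot dx$. Put $z=(w,\eta,\nabla\eta)$ and $\tilde v=(D\Phi)^{-1}\,v\circ\Phi$, and define
\begin{gather*}
\D=\frac{\tilde v\cdot\nabla}{\tilde v\cdot y}=\p_r+a\cdot\nabla,\qquad H=\frac{\theta\circ\Phi}{\tilde v\cdot y},\\
Q=(\det D\Phi)(D\Phi)^{-1}\big(F(v)-F(\bar v)\big)\circ\Phi .
\end{gather*}
The field $a$ is tangent to the spheres $r=\text{const}$. The quantities $a,H,Q$ are smooth functions of $(x,z)$ for small $z$. At $z=0$ they equal $0$, $\bar H(r):=(1-V^2)/V$ and $0$. The part of $Q$ that is linear in $z$ is $Aw$, where
\[
A=DF(\bar v)=(1-V^2)^\nu(I-M^2\,y\otimes y).
\]

The vector $(\curl v)\times v$ corresponds to the contraction $i_v\,d(v\cdot dx)$. Also $\bar v\cdot dx$ is closed and $\dv F(\bar v)=0$. Pulling back, with the Piola identity for the divergence, we see that \eqref{red} is equivalent to
\begin{equation}\label{fixed}
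\dv Q=0,\qquad i_\D\,dw=H\,ds\qquad\text{in }N .
\end{equation}
The second equation implies $\D s=0$.

\section{Proof of Theorem \ref{full}}\label{s3}

Write $\|\cdot\|_j$ for the $C^{j,\alpha}$ norm on $N$ or on a sphere. For $W=(w,\eta)$ put
\[
|W|_j=\|w\|_j+\|\eta\|_{j+1},\qquad \Xi_\delta=\{W:|W|_2\le\delta\}.
\]
We assume $\e\le\delta\le\delta_1$, where $\delta_1\le1$ is small enough for the smooth functions above to be defined. Constants $C$ do not depend on $\e$ or $\delta$. We shall write the problem as a linear system for $W$ whose right sides are error terms.

\medskip\noindent{\bf Step 1. Rules for the error terms.}
Let $h=h[W]\in C^{2,\alpha}$ be a quantity depending on $W\in\Xi_\delta$. We write
\begin{align*}
h&=\Oo_1&&\text{if}&\|h[W]\|_2&\le C\delta,&\|h[W]-h[W']\|_1&\le C|W-W'|_1,\\
h&=\Oo_2&&\text{if}&\|h[W]\|_2&\le C(\e+\delta^2),&\|h[W]-h[W']\|_1&\le C\delta|W-W'|_1,
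\end{align*}
for all $W,W'\in\Xi_\delta$. Every $\Oo_2$ is $\Oo_1$. Both classes are preserved by sums, by multiplication by fixed smooth functions, and by restriction to $\Sigma_s$ or $\Sigma_2$. The data enter through
\[
e(y)=\big((v^--V_-y)(\xi(y)y),\ \sigma^-(\xi(y)y)-\bar\sigma^-,\ \e P_{ex}(y)\big).
\]

\begin{lemma}\label{rules}
\begin{enumerate}[\rm(a)]
\item $z=\Oo_1$ and $e=\Oo_2$.
\item A bilinear map that is bounded for both $\|\cdot\|_1$ and $\|\cdot\|_2$ takes two $\Oo_1$ quantities to an $\Oo_2$ quantity.
\item If $\Gamma(x,z,e)$ is smooth and $\Gamma(x,0,0)=0$, then $\Gamma=\Oo_1$ and $\Gamma-\p_z\Gamma(x,0,0)z=\Oo_2$.
\item The problem $\D g=h$ in $N$, $g=g_0$ on $\Sigma_s$, has a unique solution, and
\begin{equation}\label{tr}
\|g\|_j\le C(\|h\|_j+\|g_0\|_j),\qquad j=1,2 .
\end{equation}
If $h$ and $g_0$ are both $\Oo_1$, or both $\Oo_2$, then so is $g$.
\end{enumerate}
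\end{lemma}

\begin{proof}
(a) The claim for $z$ is the definition of $|W|_j$. By \eqref{up}, $\|e\|_2\le C\e$. The difference $e[W]-e[W']$ is $\eta-\eta'$ times an average of radial derivatives of the upstream perturbation. These are $O(\e)$ in $C^{1,\alpha}$, again by \eqref{up}.

(b) For a bilinear map $\mathcal B$, use $\mathcal B(g,h)-\mathcal B(g',h')=\mathcal B(g-g',h)+\mathcal B(g',h-h')$.

(c) By Taylor's formula, $\Gamma-\p_z\Gamma(x,0,0)z$ is a sum of terms $z_pz_q$ and $e_p$, each multiplied by a smooth function of $(x,z,e)$. Such a function is bounded in $\|\cdot\|_2$, and it is Lipschitz from $|\cdot|_1$ to $\|\cdot\|_1$ by the mean value formula. Multiplication by it therefore preserves $\Oo_2$, and (a), (b) apply.

(d) By (c), $a=\Oo_1$. The integral curves of $\D$ run from $\Sigma_s$ to $\Sigma_2$ with $r$ as parameter. They define a diffeomorphism $[r_s,r_2]\times\Sigma_s\to N$ that is bounded in $C^{2,\alpha}$ together with its inverse. Integration along them gives the solution and \eqref{tr}. If primes refer to $W'$, then
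\[
\D(g-g')=h-h'-(a-a')\cdot\nabla g' .
\]
In both cases $\|g'\|_2\le C\delta$, so the last term is at most $C\delta|W-W'|_1$ in $\|\cdot\|_1$. Now apply \eqref{tr} with $j=1$.
\end{proof}

\noindent{\bf Step 2. The conditions on the shock.}
We claim that \eqref{prandtl} is equivalent to
\begin{equation}\label{shock}
w=\lambda\nabla\eta+k\eta\,y+b^0,\qquad s=\kappa\eta+s^0\qquad\text{on }\Sigma_s,
\end{equation}
where $b^0,s^0=\Oo_2$ and $\lambda,k,\kappa$ are \emph{positive} constants.

Indeed, \eqref{prandtl} expresses $w$ and $s$ on $\Sigma_s$ as smooth functions of $(y,\eta,\nabla\eta,e)$ that vanish with $(\eta,\nabla\eta,e)$. By Lemma \ref{rules}(c), it suffices to compute them for $e=0$, modulo terms quadratic in $(\eta,\nabla\eta)$. To this order $n=y-\nabla\eta$, $v^-\cdot n=V_-(\xi)$ and $|v_t^-|^2=0$. Hence
\[
v^+=\frac{\mu^2}{V_-(\xi)}\,y+\big(V_-(r_s)-V(r_s)\big)\nabla\eta,\qquad
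s=\frac1{2\gamma\nu}\log\frac{f(\mu^2/V_-(\xi))}{f(V(\xi))},
\]
where we used that $f(V_-)/f(V)$ is constant. To the same order $w=v^+-V(\xi)y$. This gives \eqref{shock} with the following values, taken at $r=r_s$:
\[
\lambda=V_--V,\qquad k=\Big(\frac{\mu^2}{V_-}-V\Big)'=-V\Big(\frac{V_-'}{V_-}+\frac{V'}V\Big),\qquad
\kappa=\frac{k\,f'(V)}{2\gamma\nu f(V)} .
\]
Put $t=V^2/\mu^2$, so that $V_-^2=\mu^2/t$ at $r_s$. By \eqref{bg},
\[
k=\frac{2V}{r_s}\Big(\frac{1-\mu^2t}{1-t}-\frac{t-\mu^2}{1-t}\Big)=\frac{2(1+\mu^2)V}{r_s}>0 .
\]
So $\kappa>0$ as well, and the claim is proved.

\medskip\noindent{\bf Step 3. The momentum equations.}
Given $W\in\Xi_\delta$, define scalars $s,\tau$ and vectors $b,X$ on $N$ by
\begin{equation}\label{labels}
\begin{aligned}
&\D s=0,&&\D\tau=H,&&\D b=0,&&\D X=0&&\text{in }N,\\
&s=\kappa\eta+s^0,&&\tau=0,&&b=b^0,&&X=x&&\text{on }\Sigma_s .
\end{aligned}
\end{equation}
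For any solution of \eqref{fixed} and \eqref{shock}, the unknown $s$ must be this function. So $s$ is no longer an independent unknown. For $1$-forms on $N$, we write
\[
\beta\equiv\beta'\quad\text{if}\quad\beta-\beta'=d\chi\ \text{ for some function $\chi$ vanishing on }\Sigma_s .
\]

\begin{lemma}[Weber's formula]\label{weber}
The equation $i_\D dw=H\,ds$ and the tangential part of the condition on $w$ in \eqref{shock} hold together if and only if
\begin{equation}\label{web}
w\equiv\lambda\,d\eta+b\cdot dX+\tau\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the left side minus the right side. It is a $C^1$ form, and by \eqref{labels}
\[
i_\D d\zeta=i_\D dw-H\,ds,\qquad\iota^*\zeta=\iota^*(w-\lambda\nabla\eta-b^0).
\]
So the two conditions say that $i_\D d\zeta=0$ and $\iota^*\zeta=0$. Both hold if $\zeta\equiv0$.

Conversely, suppose that they hold. The function $i_\D\zeta=i_\D(w-\lambda\,d\eta)$ is $C^{2,\alpha}$. Solve $\D\chi=i_\D\zeta$ with $\chi=0$ on $\Sigma_s$, and put $\zeta'=\zeta-d\chi$. Then $i_\D\zeta'=0$ and $i_\D d\zeta'=0$. By Cartan's formula, $\zeta'$ is invariant under the flow of $\D$. On $\Sigma_s$ it annihilates both $\D$ and the tangent planes, so it vanishes there. Hence $\zeta'=0$.
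\end{proof}

The right side of \eqref{web} is only $C^{1,\alpha}$. The next lemma recovers the missing derivative.

\begin{lemma}\label{J}
There is a bilinear map $J$, defined for $g,h\in C^{1,\alpha}(N)$ with $g=0$ on $\Sigma_s$ and taking values in $1$-forms, such that
\[
\|J(g,h)\|_j\le C\|g\|_j\|h\|_j,\qquad j=1,2,
\]
and $J(g,h)\equiv g\,dh$ whenever $g,h\in C^{2,\alpha}(N)$.
\end{lemma}

\begin{proof}
Extend $g$ and $h$ to functions supported in a fixed ball, by a linear operator bounded in both norms. The field $\omega=\nabla g\times\nabla h$ is divergence free in the sense of distributions. Let $J_0=\curl\big(\frac1{4\pi|x|}*\omega\big)$. Then $\curl J_0=\omega$, that is, $dJ_0=dg\wedge dh$. The H\"older estimate for the Newtonian potential \cite[Chapter 4]{gt} gives
\[
\|J_0\|_j\le C\|\omega\|_{C^{j-1,\alpha}(\mathbb R^3)}\le C\|g\|_j\|h\|_j .
\]
Since $g=0$ on $\Sigma_s$, the form $\iota^*J_0$ is closed. So it equals $d\chi$ for a unique function $\chi$ of mean zero on the sphere, and $\|\chi\|_{j+1}\le C\|J_0\|_j$. Put $J=J_0-d\chi$. Then $J-g\,dh$ is closed and $\iota^*(J-g\,dh)=0$. As $N$ is simply connected, $J\equiv g\,dh$.
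\end{proof}

Put $\bar\tau(r)=\int_{r_s}^r\bar H$, $\tilde\tau=\tau-\bar\tau$ and $\tilde X=X-r_sy$. The functions $\tilde\tau$ and $\tilde X$ vanish on $\Sigma_s$, and
\[
\D\tilde\tau=H-\bar H,\qquad\D\tilde X=-\frac{r_s}r\,a,\qquad\D(s-\kappa\eta)=-\kappa\,a\cdot\nabla\eta .
\]
Lemma \ref{rules} therefore gives
\begin{equation}\label{orders}
s,\ \tilde\tau,\ \tilde X=\Oo_1,\qquad b,\ s-\kappa\eta=\Oo_2 .
\end{equation}
Because $\bar\tau s$ and $b\cdot\tilde X$ vanish on $\Sigma_s$, we have
\[
\tau\,ds\equiv-\bar Hs\,dr+\tilde\tau\,ds,\qquad b\cdot dX\equiv r_s\,b\cdot dy-\tilde X\cdot db .
\]
So \eqref{web} is equivalent to $w\equiv\lambda\,d\eta-\kappa\bar H\eta\,dr+Z$, where
\[
Z=r_s\,b\cdot dy-\sum_{i=1}^3J(\tilde X_i,b_i)+J(\tilde\tau,s)-\bar H(s-\kappa\eta)\,dr .
\]
By \eqref{orders}, Lemma \ref{J} and Lemma \ref{rules}(b), $Z=\Oo_2$.

\medskip\noindent{\bf Step 4. The remaining conditions.}
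The equation $\dv Q=0$ reads $\dv(Aw)=\dv G$, where $G=Aw-Q=\Oo_2$ by Lemma \ref{rules}(c). The radial part of the condition on $w$ in \eqref{shock} is $w_r=k\eta+g_s$, with $g_s=b^0\cdot y=\Oo_2$. The exit condition \eqref{exit} is $E=s$ on $\Sigma_2$, where
\[
E=\frac12\log(\theta\circ\Phi)-\frac{\log(P_e+\e P_{ex})}{2\gamma\nu}-\bar\sigma^+ .
\]
On $\Sigma_2$ this is a smooth function of $(x,z,e)$. It vanishes with $(z,e)$, and its linear part in $z$ is $-w_r/\bar H$. Hence $g_2=(\bar HE+w_r)-\bar H(s-\kappa\eta)$ is $\Oo_2$, and the exit condition is $w_r+\kappa\bar H\eta=g_2$.

We have shown that, for $W\in\Xi_\delta$, the problem \eqref{red}, \eqref{prandtl}, \eqref{exit} is equivalent to
\begin{equation}\label{lin}
\begin{cases}
w\equiv\lambda\,d\eta-\kappa\bar H\eta\,dr+Z&\text{in }N,\\
\dv(Aw)=\dv G&\text{in }N,\\
w_r-k\eta=g_s&\text{on }\Sigma_s,\\
w_r+\kappa\bar H\eta=g_2&\text{on }\Sigma_2,
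\end{cases}
\end{equation}
with $(Z,G,g_s,g_2)=\mathcal R[W]$ and $\mathcal R=\Oo_2$.

\medskip\noindent{\bf Step 5. The linear problem.}

\begin{proposition}\label{linear}
Let $j=1$ or $2$. For arbitrary $Z,G,g_s,g_2$ of class $C^{j,\alpha}$, the system \eqref{lin} has a unique solution with $|W|_j<\infty$, and $|W|_j\le C\|(Z,G,g_s,g_2)\|_j$.
\end{proposition}

\begin{proof}
The first line of \eqref{lin} says exactly that
\[
w=\nabla\psi-\kappa\bar H\eta\,y+Z,\qquad\eta=\psi(r_s,\cdot)/\lambda,
\]
for some $\psi\in C^{j+1,\alpha}(N)$. Put $p=(1-M^2)/V>0$, and let $m_0=r^2f(V)$ be the constant in \eqref{bg}. Since $p\bar H=V^{-2}-\mu^{-2}$, the other three lines become
\begin{equation}\label{scalar}
\begin{cases}
\p_r(p\,\p_r\psi)+\dfrac{\Delta_{\Sp}\psi}{r^2V}-c_1(r)\,\psi(r_s,\cdot)=\dfrac{r^2}{m_0}\dv(G-AZ)&\text{in }N,\\[2mm]
\p_r\psi-c_0\psi=g_s-Z_r&\text{on }\Sigma_s,\\
\p_r\psi=g_2-Z_r&\text{on }\Sigma_2,
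\end{cases}
\end{equation}
where
\[
c_0=\frac{k+\kappa\bar H(r_s)}\lambda>0,\qquad c_1=\frac\kappa\lambda\,(V^{-2})'>0 .
\]
Without the term containing $c_1$, this is a uniformly elliptic equation with smooth coefficients and no zeroth order term. It has a Robin condition of the favourable sign on $\Sigma_s$ and a Neumann condition on $\Sigma_2$. By Schauder theory (\cite[Section 6.7]{gt}, \cite{adn}), that problem defines an isomorphism
\[
C^{j+1,\alpha}(N)\to C^{j-1,\alpha}(N)\times C^{j,\alpha}(\Sigma_s)\times C^{j,\alpha}(\Sigma_2).
\]
The term containing $c_1$ is a compact perturbation. By the Fredholm alternative, it remains to show that the homogeneous problem has only the zero solution.

Let $\psi_l(r)$ be the coefficient of such a solution along a real spherical harmonic of degree $l$. Then
\[
(p\psi_l')'=\frac{l(l+1)}{r^2V}\,\psi_l+c_1\psi_l(r_s),\qquad
\psi_l'(r_s)=c_0\psi_l(r_s),\qquad\psi_l'(r_2)=0 .
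\]
Suppose that $\psi_l(r_s)\neq0$; we may take it positive. Then $p\psi_l'$ is positive at $r_s$ and increases as long as $\psi_l>0$. So $\psi_l$ and $\psi_l'$ stay positive up to $r_2$, a contradiction. Hence $\psi_l(r_s)=\psi_l'(r_s)=0$, and $\psi_l=0$. Thus $\psi=0$.
\end{proof}

\noindent{\bf Step 6. The fixed point.}
Let $\mathcal TW$ be the solution of \eqref{lin} with right sides $\mathcal R[W]$. Since $\mathcal R=\Oo_2$, Proposition \ref{linear} gives a constant $C_1\ge1$ such that
\[
|\mathcal TW|_2\le C_1(\e+\delta^2),\qquad|\mathcal TW-\mathcal TW'|_1\le C_1\delta|W-W'|_1\qquad(W,W'\in\Xi_\delta).
\]
Put $\delta_2=\min\{\delta_1,1/(2C_1)\}$. If $2C_1\e\le\delta\le\delta_2$, then $\mathcal T$ maps $\Xi_\delta$ into itself and is a contraction for $|\cdot|_1$. By the Arzel\`a--Ascoli theorem, $\Xi_\delta$ is complete for this norm. Taking $\delta=\delta_2$ and then $\delta=2C_1\e$, we find that $\mathcal T$ has exactly one fixed point in $\Xi_{\delta_2}$, and that it satisfies $|W|_2\le2C_1\e$. By \eqref{orders}, also $\|s\|_2\le C\e$.

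Finally, $B$ is uniquely determined by $\D(B\circ\Phi)=0$ in $N$ and $B=B^-$ on the shock. By \eqref{up} and \eqref{tr}, $\|B\circ\Phi-\bar B\|_2\le C\e$. Lemma \ref{crocco} now yields a solution of \eqref{euler}, \eqref{rh}, \eqref{exit}. It satisfies \eqref{est}, because $\Phi$ and $\Phi^{-1}$ are bounded in $C^{3,\alpha}$. The inequalities $|u^+|<c$ and $K^+>K^-$ are strict for the background, so they persist for small $\e$.

Conversely, a solution for which the left side of \eqref{est} is at most $\delta_0$ gives a fixed point of $\mathcal T$ with $|W|_2\le C\delta_0$. If $C\delta_0\le\delta_2$, it is the fixed point just found, and $W$ determines $s$ and $B$. Decreasing $\e_0$ so that $C_*\e_0\le\delta_0$ completes the proof of Theorem \ref{full}, and hence of Theorem \ref{main}.\qed

\section{Appendix}

\subsection{Inlet data for which \eqref{up} holds}

\begin{lemma}\label{sob}
Let the symmetric extension of $\Psi_0$ belong to $H^m(\Sp)$ for some real $m>2$. For small $\e$, the problem \eqref{euler}, \eqref{inlet}, \eqref{slip} has a unique $C^1(\overline\Omega)$ solution $\Psi^-$, and $\|\Psi^--\bar\Psi^-\|_{C^1}\le C\e$. If $m>3+\alpha$, then \eqref{up} holds.
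\end{lemma}

\begin{proof}
Write the equations as
\[
\frac{u\cdot\nabla P}{\rho c^2}+\dv u=0,\qquad\rho\,u\cdot\nabla u+\nabla P=0,\qquad u\cdot\nabla K=0 .
\]
Where $u\cdot y>c$, this is a symmetric hyperbolic system on $\Sp$ with $r$ as time. For such systems in two space dimensions, $H^m$ data with $m>2$ give a local solution continuous in $H^m$. It obeys the $H^m$ energy estimate and continues while its $C^1$ norm is bounded and the system stays uniformly hyperbolic \cite[Chapter 5]{taylor}. We apply this to $\Psi^--\bar\Psi^-$ with the extended data. For small $\e$ the solution exists on $[r_1,r_2]$. By the equations, $\p_r^j(\Psi^--\bar\Psi^-)$ is $O(\e)$ in $C([r_1,r_2];H^{m-j})$ for $0\le j\le m$, which gives the $C^1$ bound. The $L^2$ energy estimate gives uniqueness, both in the full shell and in $\Omega$, where the wall term vanishes by \eqref{slip}. In particular the solution is symmetric and satisfies \eqref{slip}.

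If $m>3+\alpha$, the second derivatives of the perturbation are $O(\e)$ in $H^{m-2}\subset C^\alpha(\Sp)$, and they are Lipschitz in $r$ with values in $H^{m-3}$. By interpolation they are $\alpha$-H\"older in $r$ with values in $H^{m-2-\alpha}\subset C^0(\Sp)$, with constant $O(\e)$. This proves \eqref{up}.
\end{proof}

\subsection{Inlet data for which \eqref{up} and \eqref{est} fail}

Since $C^{2,\alpha}(\Sp)\subset H^m(\Sp)$ for $m<2+\alpha$, Lemma \ref{sob} provides a $C^1$ supersonic flow for all data satisfying \eqref{comp}. Let $M_-(r)$ be the Mach number of $\bar\Psi^-$, and put
\[
\Theta=\int_{r_1}^{r_s}\frac{dr}{r\sqrt{M_-^2-1}} .
\]
The mechanism in the next result is the classical loss of regularity by focusing; compare \cite{littman}.

\begin{proposition}\label{counter}
Suppose that $\Theta\notin\pi\mathbb Z$, as is the case when $r_s$ is close to $r_1$. There is $\Psi_0$ satisfying \eqref{comp} with the following property. For any $P_{ex}$ and any $C_*$, the shock problem behind the flow of Lemma \ref{sob} has no solution satisfying \eqref{est} once $\e>0$ is small enough. Consequently \eqref{up} also fails for these data.
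\end{proposition}

\begin{proof}
Let $g\in C^{2,\alpha}(\Sp)$ be even in $y_1$. Let $\bar\rho$ and $\bar U$ be the density and speed of $\bar\Psi^-$, and take $\Psi_0=(gy,-\bar\rho(r_1)\bar U(r_1)g,0)$. The Euler equations linearized at $\bar\Psi^-$, with these data, are solved by $(\nabla\phi,-\bar\rho\bar U\p_r\phi,0)$, where
\[
\p_r\Big(\frac{M_-^2-1}{V_-}\,\p_r\phi\Big)=\frac{\Delta_{\Sp}\phi}{r^2V_-},\qquad
\phi(r_1,\cdot)=0,\quad\p_r\phi(r_1,\cdot)=g .
\]
Put $\mathcal Mg=\p_r\phi(r_s,\cdot)$. By the Liouville--Green approximation \cite[Chapter 6]{olver}, $\mathcal M$ multiplies spherical harmonics of degree $l$ by
\[
m_l=A_0\cos\big((l+\tfrac12)\Theta\big)+O\big((l+1)^{-1}\big),\qquad A_0>0 .
\]

Suppose that solutions satisfying \eqref{est} exist along a sequence $\e\to0$. The quotients $(\Psi^--\bar\Psi^-)/\e$ are bounded in $C^1$. Their limit points are Lipschitz solutions of the linearized problem, so by the energy estimate the quotients converge uniformly to the solution above. Now \eqref{prandtl} also holds with the two sides exchanged, so $\Psi^-$ on the shock is a smooth function of $(\Psi^+,n)$. By \eqref{est}, the functions $\e^{-1}(\Psi^--\bar\Psi^-)(\xi(y)y)$ are therefore bounded in $C^{2,\alpha}(\Sp_+)$. In the limit, $\mathcal Mg\in C^{2,\alpha}(\Sp_+)$.

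It remains to find an even $g$ for which this fails. If there were none, the closed graph theorem would give
\begin{equation}\label{cg}
\|\mathcal Mg\|_{C^{2,\alpha}(\Sp_+)}\le C\|g\|_{C^{2,\alpha}(\Sp)}
\end{equation}
for all even $g$, real or complex. With the Legendre polynomials $L_l$ and small $h>0$, take
\[
g(y)=\sum_{l\ge0}t^lL_l(y_2)=(1-2ty_2+t^2)^{-1/2},\qquad t=(1-h)e^{i\Theta}.
\]
For $y_2=\cos\beta$ we have $1-2ty_2+t^2=(1-te^{i\beta})(1-te^{-i\beta})$. Both factors have modulus at least $h$. As $\Theta\notin\pi\mathbb Z$, one of them is bounded away from zero. So the derivatives of $g$ of order $j$ are $O(h^{-1/2-j})$, and $\|g\|_{C^{2,\alpha}}\le Ch^{-5/2-\alpha}$. Also $|\mathcal Mg|\le\sum|m_l||t|^l\le C/h$. Interpolating between this bound and \eqref{cg}, we get
\[
\|\mathcal Mg\|_{C^2(\Sp_+)}\le C\,h^{-\frac\alpha{2+\alpha}}\,h^{-\frac{5+2\alpha}{2+\alpha}}=C\,h^{-3+\frac1{2+\alpha}} .
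\]
On the other hand, $\sum l(l+1)x^l=2x/(1-x)^3$ for $|x|<1$, and $e^{2i\Theta}\ne1$. Hence, at the point $(0,1,0)\in\Sp_+$,
\[
-\Delta_{\Sp}\mathcal Mg=\sum_{l\ge0}l(l+1)\,m_l\,t^l=A_0e^{-i\Theta/2}h^{-3}+O(h^{-2}).
\]
This is a contradiction as $h\to0$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adn} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{bf11} M. Bae and M. Feldman, Transonic shocks in multidimensional divergent nozzles, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 777--840.

\bibitem{cy13} G.-Q. Chen and H. Yuan, Local uniqueness of steady spherical transonic shock-fronts for the three-dimensional full Euler equations, \emph{Commun. Pure Appl. Anal.} 12 (2013), 2515--2542.

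\bibitem{con01} P. Constantin, An Eulerian--Lagrangian approach for incompressible fluids: local theory, \emph{J. Amer. Math. Soc.} 14 (2001), 263--278.

\bibitem{cf48} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{crocco} L. Crocco, Eine neue Stromfunktion f\"ur die Erforschung der Bewegung der Gase mit Rotation, \emph{Z. Angew. Math. Mech.} 17 (1937), 1--7.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{lxy13} J. Li, Z. Xin and H. Yin, Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 533--581.

\bibitem{littman} W. Littman, The wave operator and $L_p$ norms, \emph{J. Math. Mech.} 12 (1963), 55--68.

\bibitem{lxy16} L. Liu, G. Xu and H. Yuan, Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations, \emph{Adv. Math.} 291 (2016), 696--757.

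\bibitem{mp47} M. Munk and R. Prim, On the multiplicity of steady gas flows having the same streamline pattern, \emph{Proc. Nat. Acad. Sci. U.S.A.} 33 (1947), 137--141.

\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{hpark} H. Park, Transonic shocks for three-dimensional axisymmetric flows in divergent nozzles, arXiv:2304.08100.

\bibitem{ypark} Y. Park, 3-D axisymmetric transonic shock solutions of the full Euler system in divergent nozzles, arXiv:1908.04945.

\bibitem{taylor} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, Boston, 1991.

\bibitem{weber} H. Weber, Ueber eine Transformation der hydrodynamischen Gleichungen, \emph{J. Reine Angew. Math.} 68 (1868), 286--292.

\bibitem{weng} S. Weng, Three dimensional spherical transonic shock in a hemispherical shell, arXiv:2503.14886.

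\bibitem{wxx} S. Weng, C. Xie and Z. Xin, Structural stability of the transonic shock problem in a divergent three dimensional axisymmetric perturbed nozzle, arXiv:1908.01694.

\bibitem{wx23} S. Weng and Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.

\bibitem{wz26} S. Weng and Y. Zhou, Three-dimensional steady transonic shocks for the relativistic Euler equations, arXiv:2609.09522.

\end{thebibliography}

\end{document}
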